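# Familywise error control in platform trials with repeated changes of the control treatment

Claude

*Autonomous unpublished manuscript*

## Abstract

When a platform trial shows that a treatment beats the control, that treatment may become the control for the arms that remain. The stopping boundaries were calculated for a fixed control, and it has been an open question whether they still control the type I error. We prove that they do if the earlier data are retained. In a multi-arm multi-stage trial with normal outcomes, the generalised Dunnett efficacy boundaries, calculated without credit for futility stopping, control the familywise error rate in the strong sense over all comparisons with all successive controls. This holds for any number of treatments, analyses and changes of control, at any level $\alpha\le0.05$, provided that the error spent by information fraction $t$ is at most $t/4$. The usual spending functions meet this condition. For arbitrary boundaries and any $\alpha<1/2$ the error rate is at most $\alpha/(1-\alpha)$. In contrast, discarding the earlier data can drive the error rate of the same boundaries arbitrarily close to one. For platforms in which arms are added or futility boundaries are binding, we give a procedure that leaves the design untouched until the first change and keeps the original error guarantee through all changes. In a motivating example it more than doubles the conditional power obtained by retaining the data.

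## 1 Introduction

A platform trial saves patients and time by comparing several treatments with one shared control. If it is successful, the standard of care changes while other treatments are still being studied. STAMPEDE (Sydes et al., 2012) and RECOVERY (RECOVERY Collaborative Group, 2021) both had to accommodate such a change. A confirmatory platform therefore needs an error guarantee that survives a change of control.

Greenstreet et al. (2023) studied multi-arm multi-stage (MAMS) trials in which a treatment found superior becomes the control. They allowed one change and kept the original boundaries. They proved that, for many boundaries, retaining the data collected before the change gives no more power than discarding them, and they suggested that starting a new trial may be preferable. They also pointed out that the original boundaries carry no guarantee on the type I error after the change. Without such a guarantee neither analysis supports a confirmatory claim, and a gain in power cannot be told apart from an increase in error.

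The existing guarantees concern different problems. The generalised Dunnett test (Dunnett, 1955; Magirr et al., 2012) controls the familywise error rate (FWER) against a fixed control. There are extensions for arms added in a planned way (Greenstreet et al., 2021) or an unplanned way (Burnett et al., 2024), and online methods for an open-ended sequence of arms (Robertson et al., 2023; Yao et al., 2026). Designs that test all pairs of treatments (Burnett and Jaki, 2024; Greenstreet et al., 2025) protect comparisons with every possible control, but need higher boundaries from the first analysis onwards. We know of no earlier proof that the fixed-control boundaries remain valid when the trial itself selects new controls.

The main result of this paper is such a proof. When the data are retained, the control can be changed any number of times with no further adjustment for multiplicity. The corresponding statement for discarding the data is false. So the analysis that Greenstreet et al. (2023) found to be less powerful is the one that is valid in general. We also show how to recover power without losing validity.

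Section 2 gives the notation. Section 3 contains the main theorems, and Section 4 treats discarding the data. Section 5 covers added arms and binding futility boundaries. Section 6 returns to the example of Greenstreet et al. (2023), and Section 7 discusses the consequences and limitations. The proofs are in the appendices.

## 2 Notation and type I error control

A trial starts with a control, labelled $0$, and $K$ active treatments. Outcomes are independent and normal, with mean $\mu_k$ on treatment $k$ and known variance $\sigma^2$. By analysis $j=1,\dots,J$, each arm still in the trial has $n_j$ patients, where $n_1<\dots<n_J$. The information fractions are $t_j=n_j/n_J$, with $t_0=0$.

Let $S_k(j)$ be the sum of the first $n_j$ outcomes on treatment $k$, divided by $\sigma\sqrt{n_J}$. Then
$$
S_k(j)=\theta_kt_j+W_k(t_j),\qquad \theta_k=\mu_k\sqrt{n_J}/\sigma ,
$$
where $W_0,\dots,W_K$ are independent standard Brownian motions. While $c$ is the control, the hypotheses $H_{ck}:\mu_k\le\mu_c$ are tested using
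$$
Z_{k,c,j}=\frac{S_k(j)-S_c(j)}{\sqrt{2t_j}} .
$$
This statistic retains all the data. An additive stage effect common to all arms cancels from it.

The efficacy boundaries are $u_j\in[0,\infty]$, with $u_J<\infty$, and we write $b_j=u_j\sqrt{2t_j}$. The futility boundaries are $l_j\in[-\infty,u_j]$. The following steps are taken at analysis $j$.

1. $H_{ck}$ is rejected for every active treatment with $Z_{k,c,j}>u_j$.
2. Every active treatment with $Z_{k,c,j}<l_j$ is dropped.
3. If there has been a rejection at this analysis, the treatment with the largest $Z_{k,c,j}$ becomes the control and $c$ leaves the trial. The other remaining treatments stay active.

These are the rules of Greenstreet et al. (2023), except that the control may change more than once.

**Definition 2.1.** The FWER is the probability that at least one true hypothesis $H_{ck}$ is rejected, at any analysis and against any control.

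When no true hypothesis is rejected, every change of control is a real improvement, as is every other claim of superiority.

For $m$ treatments and a fixed control, the error spent by information fraction $t$ is
$$
\alpha_m(t)=P\{W_k(t_j)-W_0(t_j)>b_j\text{ for some }k\le m\text{ and some }j\text{ with }t_j\le t\}.
$$
Put $\alpha_m=\alpha_m(1)$. The generalised Dunnett design chooses the $u_j$ so that $\alpha_K=\alpha$. This calculation takes no credit for futility stopping. Boundaries that do take credit are called binding and are treated in Section 5.

We write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\bar\Phi=1-\Phi$, and $z_p=\bar\Phi^{-1}(p)$.

## 3 Retaining the data

With a fixed control, strong control of the FWER follows because lowering the mean of a treatment lowers its test statistics. That argument fails when the control can change. There are now $K^2$ hypotheses that might be tested, and the data decide which. A treatment that is better than the original control may be no better than the next one. It then becomes a new source of error, after the treatments that were ineffective from the start have already used up part of $\alpha$.

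Theorem 3.1 states that the original boundaries nevertheless cover all these errors.

**Theorem 3.1.** *Suppose that $\alpha_K\le0.05$ and*
$$
\alpha_K(t)\le t/4\qquad\text{for all }0<t\le1. \tag{3.1}
$$
*Then, for all $K$, $J$, analysis times, futility boundaries and means $\mu_0,\dots,\mu_K$, the trial that retains the data has*
$$
\mathrm{FWER}\le\alpha_K .
$$
*If some treatment is better than the original control, then $\mathrm{FWER}\le\alpha_{K-1}$.*

The first bound is attained when all the means are equal and there is no futility stopping. The global null hypothesis therefore remains least favourable.

Condition (3.1) only rules out spending a large part of the error very early. At level $\alpha\le0.05$ it holds in each of the following cases.

- The error spent by fraction $t$ is at most $5\alpha t$. This includes the O'Brien–Fleming-type and Pocock-type spending functions of Lan and DeMets (1983), and $\alpha t^r$ for $r\ge1$, with any number and spacing of analyses.
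- The first efficacy analysis is at fraction $4\alpha$ or later, whatever the shape of the boundary. With equally spaced analyses this allows $J\le5$ at $\alpha=0.05$ and $J\le10$ at $\alpha=0.025$.
- The boundaries are those of O'Brien and Fleming (1979), that is, $b_j$ is constant, with any number of equally spaced analyses. This is shown after Lemma B.2.

Theorem 3.2 shows that very little can be lost when the conditions are removed.

**Theorem 3.2.** *For any efficacy boundaries with $\alpha_K<1/2$, and all analysis times, futility boundaries and means, the trial that retains the data has*
$$
\mathrm{FWER}\le\max\left\{\alpha_K,\ \frac{\alpha_{K-1}}{1-\alpha_{K-1}}\right\}\le\frac{\alpha_K}{1-\alpha_K}.
$$

No design with nominal level $0.025$ can therefore have FWER above $0.0257$. Any design with $\alpha_K\le\alpha$ and $\alpha_{K-1}\le\alpha/(1+\alpha)$ has FWER at most $\alpha$, and both numbers come from the usual fixed-control calculation. In both theorems the futility boundaries may differ between treatments and may be chosen afresh at each change of control.

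The proofs are in Appendix C and use three facts. First, a new control leads every remaining treatment, so each change restarts the trial from a position no worse than a tie. Second, a change is triggered by poor results on the control, and these are also the results that make later false rejections likely in the original design. A change thus tends to occur when the original design has a large conditional error to give up. Third, convexity shows that this conditional error pays for the restart. The last step needs a correlation inequality for convex sets that are not symmetric about the origin, recently proved by Nakamura and Tsuji (2025).

## 4 Discarding the data

The alternative considered by Greenstreet et al. (2023) keeps the boundaries $u_j$, but calculates each $Z$ statistic only from the patients recruited since the change. Theorem 4.1 shows that this does not control the FWER, even for standard designs. Theorem 3.1 applies to both designs in the statement, so retaining the data would keep their FWER at or below $\alpha$.

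**Theorem 4.1.** *Fix $0<\alpha\le0.05$. Take equally spaced analyses, no futility stopping and $\alpha_K=\alpha$, and discard the data at a change of control.*

*(i) For $K=2$ and O'Brien–Fleming boundaries, $\sup_\mu\mathrm{FWER}\to1$ as $J\to\infty$.*

*(ii) For $J=2$ and the boundaries $u_1=u_2$ of Pocock (1977),*
$$
\liminf_{K\to\infty}\ \sup_\mu\mathrm{FWER}\ \ge\ 1-\Phi(c_\alpha)^2>\alpha ,
$$
*where $c_\alpha$ is the one-sided two-stage Pocock critical value for a single treatment.*

For $\alpha=0.05$ we have $c_\alpha\approx1.875$, and the bound in (ii) is about $0.060$. Both parts are limiting statements, and a particular small design may show no inflation. The proof is in Appendix D.

## 5 Added arms and binding futility boundaries

When treatments enter at different times, a new control need not lead the other treatments on their concurrent data. The argument of Section 3 is then unavailable. In addition, Theorem 3.1 cannot be extended to all binding futility boundaries. To see this, take $K=J=2$, equal stages, $u_2=0$ and finite $u_1>l_1$. The fixed-control FWER is at most $2\bar\Phi(l_1)$, which is small for large $l_1$. But if $\mu_1=\mu_2$ and $\mu_1-\mu_0\to\infty$, one treatment becomes the control at the first analysis, and the other overtakes it with probability tending to $1/4$.

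### 5.1 A procedure for general platform trials

Divide the trial into periods $s=1,\dots,J$, with a planned number of patients for each treatment and for the control in each period. A promoted treatment takes over the allocation of the control. Let $D_{k,s}$ be the difference between the sample means of treatment $k$ and the control in period $s$, whichever treatment is then the control.

Call a sequential test *monotone* if increasing the $D_{k,s}$ cannot prevent or delay a rejection. Suppose that the original design applies a monotone test $T_k$ to $(D_{k,s})_s$. This includes group sequential tests against concurrent controls at a constant allocation ratio, with binding or non-binding futility boundaries. For $L\subseteq[K]=\{1,\dots,K\}$, let $\alpha(L)$ be the probability that $T_k$ rejects for some $k\in L$, when all means are equal and the control is fixed.

The procedure has three rules.

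1. Continue $T_k$ on the differences $D_{k,s}$ through every change of control.
2. At a change at the end of period $i$, start a monotone test $T_{k,i}$ based on $(D_{k,s})_{s>i}$. It may be chosen using the data so far. Its conditional probability of rejection must be at most a prespecified $q_k$ when these differences have mean zero.
3. Declare $k$ superior to the current control only if $T_k$ has rejected and so has $T_{k,i}$ for every earlier change $i$.

Any treatment declared superior may be promoted, and treatments may be dropped for any reason. For changes before treatment $k$ enters, a single test can serve as all the $T_{k,i}$. Rule 3 follows the idea of fixed-sequence testing (Maurer et al., 1995), and the freedom in rule 2 follows the conditional error principle (Müller and Schäfer, 2001).

**Theorem 5.1.** *Let $L=\{k:\mu_k\le\mu_0\}$. For any number of changes of control,*
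$$
\mathrm{FWER}\le\alpha(L)+\sum_{k\notin L}q_k-\min_{k\notin L}q_k , \tag{5.1}
$$
*where the last two terms are omitted if $L=[K]$. In particular, if*
$$
q_k\le\alpha([K])-\alpha([K]\setminus\{k\})\qquad\text{for every }k, \tag{5.2}
$$
*then the FWER is at most $\alpha([K])$, the level of the original design.*

The right side of (5.2) is the probability, under the global null hypothesis, that the original design rejects for treatment $k$ and for no other. Nothing has to be set aside before the first change.

### 5.2 Retaining the data with binding futility boundaries

When all treatments start together, the analysis of Section 2 is a conservative instance of this procedure. This gives a criterion for binding boundaries. Let $\alpha^{\rm b}_m$ be the fixed-control FWER for $m$ treatments under the global null hypothesis, with the futility boundaries $l_j$ obeyed, and let $\alpha_0^{\rm b}=0$. Put
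$$
q=\max_{1\le i<J}P\{\sqrt2\,[W_0(t_j)-W_0(t_i)]>b_j\text{ for some }j>i\}.
$$

**Corollary 5.2.** *If the futility boundaries $l_j$ are obeyed throughout, the trial of Section 2 has*
$$
\mathrm{FWER}\le\max\Big\{\alpha^{\rm b}_K,\ \max_{0\le m<K}\big[\alpha^{\rm b}_m+(K-1-m)q\big]\Big\}.
$$

Both results are proved in Appendix E.

## 6 Motivating trial example

Greenstreet et al. (2023) based their example on the TAILoR trial. It has $K=3$, $J=2$, $\sigma=1$ and 43 patients per arm per stage. The binding triangular boundaries are $u_1=2.330$, $u_2=2.197$ and $l_1=0.777$, which give $\alpha_3^{\rm b}=0.05$. The clinically relevant effect is $0.545$.

### 6.1 Type I error

The union bound gives $\alpha_1^{\rm b}\le\bar\Phi(2.330)+\bar\Phi(2.197)<0.024$, and hence $\alpha_2^{\rm b}<0.048$. Also $q=\bar\Phi(2.197\sqrt2)<0.001$. By Corollary 5.2, retaining the data controls the FWER at $0.05$.

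The procedure of Section 5.1 can use $q_k=0.025$. For $|L|=0,1,2,3$, the bound (5.1) is then at most $0.05$, $0.049$, $0.048$ and $0.05$ respectively. This procedure also controls the FWER at $0.05$.

### 6.2 Conditional power

Suppose that the control changes at the first analysis and treatment $k$ continues. Let $z=Z_{k,0,1}\ge0.777$, and let $Z^\star$ be the second-stage statistic comparing $k$ with the new control. Each method rejects when $Z^\star$ exceeds a threshold. If $k$ is better than the new control by $0.545$, then $Z^\star$ has mean $0.545\sqrt{43/2}=2.527$.

| Method | Threshold for $Z^\star$ | Conditional power |
|---|---|---|
| Retain the data | at least $3.107$ | at most $0.28$ |
| Discard the data | $2.197$ | $0.63$ |
| Section 5.1 | $\max(1.960,\ 3.107-z)$ | from $0.58$ to $0.71$ |

The procedure of Section 5.1 always has more than twice the conditional power of retaining the data. It has more than discarding whenever $z>0.910$, and it reaches $0.71$ whenever $z\ge1.147$.

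## 7 Discussion

A MAMS trial does not have to stop, or raise its boundaries, when it finds a new standard of care. Under the conditions of Theorem 3.1 it can retain its data and continue through any number of changes, with the same familywise guarantee as if the control had stayed fixed. The extra power from discarding the data comes with no such guarantee. Where that power matters, or arms are added, the procedure of Section 5.1 is a valid alternative.

The results assume normal outcomes with known variance. Theorems 3.1 and 3.2 also assume equal allocation, a common start and futility rules of threshold form. Theorem 5.1 needs none of these three assumptions, but it requires additional tests after a change. We have not shown that the conditions of Theorem 3.1 are necessary. It remains open whether the factor $1/(1-\alpha_{K-1})$ in Theorem 3.2 can always be removed, and we make no claim that the procedure of Section 5.1 has optimal power.

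## Appendix A. Inequalities used in the proofs

Let $\nu$ be standard Gaussian measure on a finite-dimensional Euclidean space.

**(A1)** (Ehrhard, 1983.) For nonempty convex sets $A,B$ and $0<\lambda<1$,
$$
\Phi^{-1}\{\nu(\lambda A+(1-\lambda)B)\}\ge\lambda\Phi^{-1}\{\nu(A)\}+(1-\lambda)\Phi^{-1}\{\nu(B)\}.
$$

**(A2)** (Gaussian isoperimetry; Borell, 1975.) If $\zeta$ is Lipschitz with constant $\ell$ and $v>0$, then $\Phi^{-1}\{\nu(\zeta\le v)\}\ge\Phi^{-1}\{\nu(\zeta\le0)\}+v/\ell$.

**(A3)** (Prékopa, 1973.) Integrating a log-concave function over some of its variables gives a log-concave function.

**(A4)** (Karlin and Rinott, 1980.) Suppose a density satisfies $f(x\vee y)f(x\wedge y)\ge f(x)f(y)$, where the maximum and minimum are taken coordinatewise. Then any two bounded, coordinatewise nonincreasing functions have nonnegative covariance under $f$.

**(A5)** (Nakamura and Tsuji, 2025, Theorem 1.1, extending Royen, 2014.) If $A,B$ are convex and $\int_Ax\,d\nu=\int_Bx\,d\nu=0$, then $\nu(A\cap B)\ge\nu(A)\nu(B)$.

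## Appendix B. The conditional error of the fixed-control design

Fix $m\ge1$ and put $X_k(j)=W_k(t_j)-W_0(t_j)$ for $k\le m$. For $0\le h<i\le J$ and $x\in\mathbb R^m$, define
$$
g_{h,i}(x)=P\{x_k+X_k(j)-X_k(h)\le b_j\text{ for all }k\le m\text{ and }h<j\le i\}.
$$
Write $\bar x$ for the average of the coordinates of $x$. The average of the $X_k(j)-X_k(h)$ has variance $(1+1/m)(t_j-t_h)$.

**Lemma B.1.** *If $g_{h,i}(0)=\Phi(\gamma)<1$, there is $\rho\ge\{2(t_i-t_h)\}^{-1/2}$ such that $g_{h,i}(x)\le\Phi(\gamma-\rho\bar x)$ for all $x$.*

*Proof.* The constraints defining $g=g_{h,i}$ are jointly linear in $x$ and the underlying standard Gaussian variables. By (A1), the finite function $\Phi^{-1}\circ g$ is concave. It is also invariant under permutations of the coordinates, so $g(x)\le g(\bar x\mathbf 1)$. Let $-\rho$ be a supergradient at zero of $y\mapsto\Phi^{-1}\{g(y\mathbf 1)\}$. This gives the stated inequality.

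To bound $\rho$, let $\zeta=\max_{k\le m,\,h<j\le i}\{X_k(j)-X_k(h)-b_j\}$. As a function of the standard Gaussian variables, $\zeta$ is Lipschitz with constant $\ell=\{2(t_i-t_h)\}^{1/2}$. Also $g(-v\mathbf 1)=P(\zeta\le v)$. By (A2), for $v>0$,
$$
\gamma+v/\ell\le\Phi^{-1}\{g(-v\mathbf 1)\}\le\gamma+\rho v .
$$
Hence $\rho\ge1/\ell$. ∎

**Lemma B.2.** *Let $0\le f\le h<i\le J$. Suppose that $1-g_{f,i}(0)\le\beta<1/2$, and put $a=1-g_{h,i}(0)$. Then $a\le\beta$. If also $f=0$ and $\beta\le0.05$, then*
$$
a\le1.07\,\beta\,\frac{t_i-t_h}{t_i}. \tag{B.1}
$$

*Proof.* We may assume $a>0$ and $f<h$. Ignoring the constraints up to analysis $h$ and applying Lemma B.1,
$$
1-\beta\le E\,g_{h,i}\{X(h)-X(f)\}\le\Phi\left(\frac{z_a}{\sqrt{1+\rho^2(1+1/m)(t_h-t_f)}}\right).
$$
Therefore $z_a\ge z_\beta\sqrt{1+r/2}$, where $r=(t_h-t_f)/(t_i-t_h)$. In particular $a\le\beta$.

The function $e^{z^2/2}\bar\Phi(z)$ is decreasing, so $a\le\beta\exp(-z_\beta^2r/4)$. If $\beta\le0.05$, then $z_\beta^2/4>0.676$. The maximum of $(1+r)e^{-0.676r}$ is $e^{-0.324}/0.676<1.07$. When $f=0$ we have $1+r=t_i/(t_i-t_h)$, which gives (B.1). ∎

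For constant $b_j$, equally spaced analyses and $m=K$, we have $\alpha_K(t_j)=1-g_{J-j,J}(0)$. So (B.1) gives $\alpha_K(t_j)\le1.07\,\alpha t_j$, which verifies (3.1) for O'Brien–Fleming boundaries.

From now on assume $\alpha_m<1/2$. Put $\varepsilon_j=1-g_{j,J}(0)$ for $j<J$, and $\varepsilon_J=0$. This is the fixed-control error probability when all arms are tied at analysis $j$. By Lemma B.2,
$$
\alpha_m=\varepsilon_0\ge\varepsilon_1\ge\dots\ge\varepsilon_J=0. \tag{B.2}
$$

For $h<j<J$, let $\gamma=z_{\varepsilon_j}>0$ and take $\rho$ from Lemma B.1 applied to $g_{j,J}$. Put $\kappa=\rho\sqrt{(1+1/m)(t_j-t_h)}$, so that
$$
\kappa^2\ge\frac{t_j-t_h}{2(1-t_j)}. \tag{B.3}
$$
Define
$$
\Psi_{h,j}(s)=\int_{-\infty}^{\Phi^{-1}(s)}\bar\Phi(\gamma-\kappa y)\phi(y)\,dy,\qquad0\le s\le1,
$$
and set $\Psi_{h,J}=0$.

**Lemma B.3.** *Let $h<j\le J$.*

*(i) $\Psi_{h,j}$ is nonnegative and convex, vanishes at zero, and satisfies $\Psi_{h,j}(s)\ge(2s-1)\varepsilon_j$.*

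*(ii) If $\alpha_m(t)\le\min(0.05,t/4)$ for all $t$, then $\Psi_{h,j}\{g_{h,j}(0)\}\ge\varepsilon_j$.*

*Proof.* The case $j=J$ is trivial, so let $j<J$. The derivative of $\Psi_{h,j}$ is $\bar\Phi\{\gamma-\kappa\Phi^{-1}(s)\}$, which is increasing in $s$. This proves convexity. For $v\ge0$ let
$$
G(v)=\bar\Phi(\gamma-v)+\bar\Phi(\gamma+v)-2\bar\Phi(\gamma)=2\phi(\gamma)\int_0^ve^{-y^2/2}\sinh(\gamma y)\,dy .
$$
This function is nonnegative and increasing. For $0\le a\le1/2$, restricting the integral defining $\Psi_{h,j}$ to $[-z_a,z_a]$ gives
$$
\Psi_{h,j}(1-a)\ge(1-2a)\varepsilon_j+\int_0^{z_a}G(\kappa y)\phi(y)\,dy. \tag{B.4}
$$
This proves the inequality in (i) for $s\ge1/2$. For $s<1/2$ its right side is negative.

For (ii), put
$$
a=1-g_{h,j}(0),\qquad\beta=\min(0.05,\,t_j/4),\qquad\lambda=(t_j-t_h)/t_j .
$$
Lemma B.2 gives $a\le\beta$ and $a\le1.07\beta\lambda$. Since $t_j\ge4\beta$, (B.3) gives
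$$
\kappa^2\ge\kappa_0^2:=\frac{2\beta\lambda}{1-4\beta}.
$$
By (B.4) it is enough to show that
$$
\int_0^{z_\beta}G(\kappa_0y)\phi(y)\,dy\ge2.14\,\beta\lambda\varepsilon_j. \tag{B.5}
$$
We use three elementary estimates.

First, $\gamma\ge z_{0.05}$ by (B.2), so $\gamma^2>2.7$. The normal hazard rate is increasing, so
$$
\frac{\gamma\phi(\gamma)}{\varepsilon_j}\ge\frac{z_{0.05}\,\phi(z_{0.05})}{0.05}>3.39 .
$$

Second, for $y\ge0$ with $y^2\le0.35$,
$$
e^{-y^2/2}\sinh(\gamma y)\ge\gamma y(1-y^2/2)(1+0.45y^2)\ge0.95\,\gamma y .
$$
Hence $G(v)\ge0.95\,\gamma\phi(\gamma)v^2$ when $v^2\le0.35$. This applies throughout the integral in (B.5). Indeed, $\beta z_\beta^2$ has derivative $z_\beta^2-2\beta z_\beta/\phi(z_\beta)\ge z_\beta^2-2>0$ on $(0,0.05]$, and so $\kappa_0^2z_\beta^2\le0.1\,z_{0.05}^2/0.8<0.35$.

Third, let $I(\beta)=\int_0^{z_\beta}y^2\phi(y)\,dy=\tfrac12-\beta-z_\beta\phi(z_\beta)$. The function $I(\beta)-0.35(1-4\beta)$ has derivative $1.4-z_\beta^2<0$ on $(0,0.05]$. It is positive at $0.05$, because $I(0.05)=0.2803\ldots$. So $I(\beta)\ge0.35(1-4\beta)$.

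Together these bound the left side of (B.5) below by
$$
0.95\times3.39\times0.35\times2\beta\lambda\varepsilon_j>2.25\,\beta\lambda\varepsilon_j .\qquad∎
$$

## Appendix C. Proofs of Theorems 3.1 and 3.2

If no treatment is better than the original control, every rejection against that control is false, and no other rejection can come first. The FWER is then at most $\alpha_K$. So assume that some treatment is better. If $K=1$ there can be no false rejection. Otherwise use Appendix B with $m=K-1$.

Call the state of the trial after analysis $h$ a *restart* if, with $c$ the current control,

- $S_k(h)\le S_c(h)$ for every active $k$, and
- there are at most $m+1$ active treatments, of which at most $m$ have $\mu_k\le\mu_c$.

The initial state is a restart with $h=0$. So is the state after any change of control, because the leading treatment is promoted and at most $m$ treatments remain active.

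Let $F_h$ be the supremum, over all restarts at $h$, all means and all futility boundaries, of the conditional probability of a false rejection after analysis $h$. Thus $F_J=0$. We show by backward induction that
$$
F_h\le\varepsilon_h\ \text{ under the conditions of Theorem 3.1},\qquad F_h\le\frac{\varepsilon_h}{1-\varepsilon_h}\ \text{ in general}.
$$
Since $\varepsilon_0=\alpha_{K-1}$, this proves both theorems.

### C.1 Reduction to the next change of control

Fix a restart at $h<J$ and condition on the past. Label the active treatments with $\mu_k\le\mu_c$ as $1,2,\dots$. Add independent fictitious Brownian motions, if necessary, to bring their number to $m$. For $j>h$, write $B_k(j)=W_k(t_j)-W_k(t_h)$, and in this appendix let
$$
X_k(j)=B_k(j)-B_c(j),\qquad A_j=\{X_k(r)\le b_r\text{ for all }k\le m\text{ and }h<r\le j\}.
$$
For each real treatment among these, $S_k(j)-S_c(j)\le X_k(j)$. Also $P(A_j)=g_{h,j}(0)$.

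Now consider the active treatments with $\mu_k>\mu_c$, and follow them as if $c$ remained the control. Let $\tau$ be the first analysis after $h$ at which one of them crosses the efficacy boundary without having been dropped. Set $\tau=J$ if there is no such analysis.

On $\{\tau=j\}\cap A_j$, the control is $c$ until analysis $j$, and there is no false rejection at analyses $h+1,\dots,j$. If $j<J$, the trial then enters a restart. Therefore
$$
P(\text{no false rejection after }h)\ge\sum_{j=h+1}^JP(\tau=j,A_j)(1-F_j). \tag{C.1}
$$

Define the processes
$$
Y=\frac1m\sum_{k=1}^mX_k,\qquad R_k=X_k-Y,\qquad V=\frac1{m+1}\Big(B_c+\sum_{k=1}^mB_k\Big),
$$
and let $R=(R_1,\dots,R_m)$. The processes $Y$, $R$ and $V$ are jointly Gaussian and uncorrelated, so they are independent. They are also independent of the Brownian motions of the better treatments. Since $B_c=V-mY/(m+1)$, the pair $(\tau,Y)$ is independent of $R$. Moreover,
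$$
A_j=\{Y(r)\le b_r-\max_kR_k(r)\text{ for }h<r\le j\}.
$$
Put
$$
s_j=P(A_j\mid R)>0,\qquad\pi_j=P(\tau=j\mid A_j,R).
$$
Both depend on $R$ only up to analysis $j$, and $P(\tau=j,A_j)=E(\pi_js_j)$.

**Lemma C.1.** $\sum_{j=h+1}^J\pi_j\ge1$.

*Proof.* Consider the event that a given better treatment crosses the efficacy boundary before analysis $j$ without having been dropped. This event is increasing in the path of $S_k-S_c$. With $V$ and $W_k$ fixed, that path is increasing in $Y$. Hence $P(\tau\ge j\mid Y,R)$ is a nonincreasing function of $Y(h+1),\dots,Y(j-1)$.

Let $j\ge h+2$. Given $R$ and $A_{j-1}$, the density of $(Y(h+1),\dots,Y(j))$ is proportional to a product of Gaussian transition densities and indicators of half-lines in single coordinates. Each factor satisfies the lattice inequality in (A4), so the product does too. The indicator of $Y(j)\le b_j-\max_kR_k(j)$ is nonincreasing. By (A4),
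$$
P(\tau\ge j\mid A_j,R)\ge P(\tau\ge j\mid A_{j-1},R).
$$
Writing $\pi_j=P(\tau\ge j\mid A_j,R)-P(\tau\ge j+1\mid A_j,R)$ and summing gives
$$
\sum_{j=h+1}^J\pi_j=1+\sum_{j=h+2}^J\{P(\tau\ge j\mid A_j,R)-P(\tau\ge j\mid A_{j-1},R)\}\ge1.\qquad∎
$$

**Lemma C.2.** *Let $\mathcal R_j$ be the $\sigma$-field generated by $R$ up to analysis $j$. Then $E(s_J\mid\mathcal R_j)\le s_j-\Psi_{h,j}(s_j)$.*

*Proof.* The case $j=J$ is immediate. For $j<J$, let $N$ be $Y(j)$ divided by its standard deviation. It is standard normal and independent of $R$. By independence of increments and Lemma B.1,
$$
E(s_J\mid\mathcal R_j)=E[1_{A_j}\,g_{j,J}\{X(j)\}\mid\mathcal R_j]\le s_j-E[1_{A_j}\bar\Phi(\gamma-\kappa N)\mid\mathcal R_j].
$$
The function $\bar\Phi(\gamma-\kappa N)$ is increasing in $N$. Among events of conditional probability $s_j$, its integral is therefore smallest on $\{N\le\Phi^{-1}(s_j)\}$, where it equals $\Psi_{h,j}(s_j)$. ∎

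### C.2 Proof of Theorem 3.1

Fix $j>h$. Put $w_j=\pi_js_j=P(\tau=j,A_j\mid R)$ and $\psi_j(s)=\Psi_{h,j}(s)/s$. By Lemma B.3(i), $\psi_j$ is nonnegative and nondecreasing. We claim that
$$
E\{w_j\psi_j(s_j)\}\ge E(w_j)\,E\{\psi_j(s_j)\}. \tag{C.2}
$$

If $m=1$, then $R=0$ and there is nothing to prove. Otherwise $(R_k(r))_{k\le m,\,h<r\le j}$ is a nondegenerate centred Gaussian vector on the space
$$
\mathcal H=\Big\{x:\ \sum_kx_k(r)=0\text{ for each }r\Big\}.
$$
Its law is invariant under permutations of the index $k$, and zero is the only point of $\mathcal H$ fixed by all these permutations. Hence every permutation-invariant measurable subset of $\mathcal H$ with positive probability has Gaussian barycentre zero. After a linear change of variables, (A5) shows that any two permutation-invariant convex subsets of $\mathcal H$ are nonnegatively correlated.

For a path $y$, let
$$
C_y=\{x\in\mathcal H:\ x_k(r)\le b_r-y(r)\text{ for all }k\le m\text{ and }h<r\le j\}.
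$$
This set is convex and permutation-invariant. Because $(\tau,Y)$ is independent of $R$,
$$
w_j(x)=E[1\{\tau=j\}\,1\{x\in C_Y\}],\qquad s_j(x)=P(x\in C_Y).
$$
So $w_j$ is a nonnegative mixture of indicators of permutation-invariant convex sets. The function $s_j$ is permutation-invariant, and it is log-concave by (A3). Each set $\{\psi_j(s_j)>v\}$ is therefore convex and permutation-invariant. Apply the correlation inequality to $C_y$ and $\{\psi_j(s_j)>v\}$. Integrating over $v\ge0$, and over $(\tau,Y)$ on $\{\tau=j\}$, proves (C.2).

Next, $\psi_j\ge\Psi_{h,j}$ because $s\le1$. Since $\alpha_m(t)\le\alpha_K(t)$, Lemma B.3(ii) applies. With Jensen's inequality it gives
$$
E\{\psi_j(s_j)\}\ge\Psi_{h,j}(Es_j)=\Psi_{h,j}\{g_{h,j}(0)\}\ge\varepsilon_j. \tag{C.3}
$$
Using Lemma C.1, Lemma C.2, (C.2) and (C.3) in turn,
$$
\begin{aligned}
1-\varepsilon_h=Es_J&\le\sum_{j=h+1}^JE(\pi_js_J)\\
&\le\sum_{j=h+1}^JE[w_j\{1-\psi_j(s_j)\}]\\
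&\le\sum_{j=h+1}^JP(\tau=j,A_j)(1-\varepsilon_j).
\end{aligned}
$$
By the induction hypothesis $F_j\le\varepsilon_j$ and (C.1), the last sum is at most the probability of no false rejection after $h$. Hence $F_h\le\varepsilon_h$. ∎

### C.3 Proof of Theorem 3.2

Define recursively $\pi_j'=\min\big(\pi_j,\ 1-\sum_{h<r<j}\pi_r'\big)$. These weights are nonnegative and $\mathcal R_j$-measurable, and they sum to one by Lemma C.1. Put
$$
Q_j=1-s_j+(2s_j-1)\varepsilon_j=(1-s_j)(1-\varepsilon_j)+s_j\varepsilon_j\ge0 .
$$
Lemmas C.2 and B.3(i) give
$$
\varepsilon_h=\sum_{j=h+1}^JE\{\pi_j'(1-s_J)\}\ge\sum_{j=h+1}^JE(\pi_j'Q_j).
$$
The induction hypothesis is $F_j\le\varepsilon_j/(1-\varepsilon_j)$ for $j>h$. With (B.2) it gives
$$
1-s_j(1-F_j)\le\frac{Q_j}{1-\varepsilon_j}\le\frac{Q_j}{1-\varepsilon_h}.
$$
Inequality (C.1) remains true when $P(\tau=j,A_j)=E(\pi_js_j)$ is replaced by the smaller $E(\pi_j's_j)$. Therefore
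$$
P(\text{false rejection after }h)\le\sum_{j=h+1}^JE[\pi_j'\{1-s_j(1-F_j)\}]\le\frac{\varepsilon_h}{1-\varepsilon_h}.\qquad∎
$$

## Appendix D. Proof of Theorem 4.1

*(i)* Write $b$ for the common value of the $b_j$. Considering the last analysis alone gives $b\ge\sqrt2z_\alpha$. The reflection principle and the union bound give $b\le\sqrt2z_{\alpha/4}$. Both bounds hold for every $J$.

Fix $\eta>0$ and take $\theta_1=\theta_2=\theta_0+\delta$. For every $J\ge2$ there is an analysis with $t_j\in[1/3,1/2]$. We can therefore choose $\delta$, independently of $J$, so that the control changes by fraction $1/2$ with probability at least $1-\eta$. By continuity of Brownian paths we can then choose $t_*>0$, again independently of $J$, so that it changes before fraction $t_*$ with probability at most $\eta$.

Suppose the change occurs at a fraction in $[t_*,1/2]$. The remaining treatment has the same mean as the new control. At least $J/2$ analyses remain, and their boundaries are at most $z_{\alpha/4}/\sqrt{t_*}$. The statistic at the $r$th of them is $(\xi_1+\dots+\xi_r)/\sqrt r$, where the $\xi_i$ are standard normal and independent of each other and of the past. This sequence is almost surely unbounded above, so the conditional probability of a false rejection tends to one as $J\to\infty$. The lower limit of the FWER is thus at least $1-2\eta$, and $\eta$ was arbitrary.

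*(ii)* Let $u=u_1=u_2$ and $N_j=-W_0(t_j)/\sqrt{t_j}$. The constant $c_\alpha$ is defined by $P\{\max(N_1,N_2)>c_\alpha\}=\alpha$.

The maximum of $m$ independent standard normal variables, minus $\sqrt{2\log K}$, tends to zero in probability whenever $K/3\le m\le K$ and $K\to\infty$. The condition $\alpha_K=\alpha$ therefore implies $\sqrt2u-\sqrt{2\log K}\to c_\alpha$. It follows that a single analysis of $m$ such treatments, all equal in mean to their control, gives a rejection with probability tending to $\bar\Phi(c_\alpha)$.

Give $\lfloor K/2\rfloor$ treatments the mean $\mu_0$. Give the others a common mean so large that, with probability tending to one, one of them becomes the control at the first analysis. The probability of a false rejection at that analysis tends to $\bar\Phi(c_\alpha)$. At the second analysis, $\lceil K/2\rceil-1$ treatments have the same mean as the new control and are tested on fresh data. The conditional probability that one of them is rejected also tends to $\bar\Phi(c_\alpha)$.

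This gives the lower bound $1-\Phi(c_\alpha)^2$. It exceeds $\alpha$ because a bivariate normal distribution function is strictly increasing in the correlation, and $N_1,N_2$ have correlation $1/\sqrt2$. ∎

## Appendix E. Proofs of Theorem 5.1 and Corollary 5.2

*Proof of Theorem 5.1.* Let $c(s)$ be the control in period $s$, and put
$$
\xi_{k,s}=D_{k,s}-(\mu_k-\mu_{c(s)}).
$$
Define these errors for every planned period of treatment $k$, using unobserved independent errors once it is no longer active. The control $c(s)$ is chosen before period $s$. So the array $(\xi_{k,s})$ has the law of $(D_{k,s})$ under the global null hypothesis with a fixed control, and its entries for each period are independent of the past.

Consider the first period in which there is a false declaration, and let that declaration concern treatment $k$. All earlier promotions were correct, so the means of the successive controls have been increasing.

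If $k\in L$, then $D_{k,s}\le\xi_{k,s}$ in every period so far. By monotonicity, $T_k$ also rejects when applied to $(\xi_{k,s})_s$. The probability that this happens for some $k\in L$ is $\alpha(L)$.

For $k\notin L$, let $i_k$ be the first change at which the new control has mean at least $\mu_k$. Let $E_k$ be the event that this change occurs, with no false declaration and no promotion of $k$ at or before it. A first false declaration concerning $k$ implies $E_k$. It also implies $D_{k,s}\le\xi_{k,s}$ in all periods after $i_k$ up to that declaration, so $T_{k,i_k}$ rejects when applied to $(\xi_{k,s})_{s>i_k}$. Conditioning on the data up to $i_k$ bounds the probability of this by $q_kP(E_k)$.

If any $E_k$ occurs, the first treatment to be promoted lies outside $L$, and its own event does not occur. Hence
$$
\sum_{k\notin L}q_k1_{E_k}\le\sum_{k\notin L}q_k-\min_{k\notin L}q_k ,
$$
which proves (5.1).

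Finally, under the global null hypothesis with a fixed control, consider the events "only $T_k$ rejects" for $k\notin L$. They are disjoint from each other and from the event that $T_k$ rejects for some $k\in L$. Their probabilities are the right sides of (5.2). So (5.2) implies $\alpha(L)+\sum_{k\notin L}q_k\le\alpha([K])$. ∎

*Proof of Corollary 5.2.* Let
$$
U_k(i,j)=\sum_{s=i+1}^j\big[\{S_k(s)-S_k(s-1)\}-\{S_{c(s)}(s)-S_{c(s)}(s-1)\}\big].
$$
This is a linear combination of the $D_{k,s}$ with positive coefficients. Telescoping gives
$$
U_k(i,j)=\{S_k(j)-S_{c(j)}(j)\}+\{S_{c(i+1)}(i)-S_k(i)\}+\sum_{i<s<j}\{S_{c(s+1)}(s)-S_{c(s)}(s)\}.
$$
Each term in the last sum is nonnegative, because $b_s\ge0$. The middle term is nonnegative if $i=0$, or if the control changes at $i$ and $k$ remains active. For these $i$ we have $U_k(i,j)\ge S_k(j)-S_{c(j)}(j)$.

Let $T_k$ apply the boundaries $(l_j,u_j)$ to $U_k(0,j)/\sqrt{2t_j}$. Let $T_{k,i}$ reject when $U_k(i,j)>b_j$ for some $j>i$. This test has level at most $q$.

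Suppose the trial of Section 2 rejects for treatment $k$ at analysis $j$. Then $k$ was not dropped earlier, so the inequality above shows that $T_k$ has not stopped for futility before rejecting. The same inequality shows that $T_k$ and all the required $T_{k,i}$ have rejected by analysis $j$. The trial therefore obeys rule 3 of Section 5.1. Apply (5.1) with $q_k=q$ and $\alpha(L)=\alpha^{\rm b}_{|L|}$. ∎
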